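\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Superlinear length scaling and maximum photon-triplet flux of third-order spontaneous parametric downconversion in optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask how bright a non-resonant photon-triplet source based on third-order spontaneous parametric downconversion (TOSPDC) can be. The known long-fiber expressions for the flux are linear in the fiber length $L$. For cubic dispersion we obtain the flux exactly, for any pump spectrum and any longitudinal structure. A uniform fiber phasematched at its zero-dispersion frequency emits in proportion to $L^{4/3}$. For given nonlinearity and minimum third-order dispersion, no pump shaping, tapering, quasi-phasematching or dispersion management improves on it by more than $18\%$. For an untruncated dispersion relation $k(\omega)$, the largest exponent is still $4/3$ as long as $k'''$ varies by less than a factor of four across the collected band. At a factor of four it jumps to $3/2$. We also show that periodic compensation of the dispersion below order $n$ gives a flux proportional to $L^{2-2/n}$.
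\end{abstract}

\maketitle

\section{Introduction}

Photon triplets born in a single event are a resource for heralding photon pairs, for preparing three-party entanglement and for producing non-Gaussian light. Third-order spontaneous parametric downconversion (TOSPDC), in which one pump photon splits into three, is the most direct way to obtain them. It has been observed with microwaves~\cite{chang}. Optical experiments have relied instead on cascaded second-order processes~\cite{hubel,harper} or on seeding~\cite{mougin}, because the spontaneous third-order flux is so small.

Corona, Garay-Palmett and U'Ren~\cite{corona} developed the theory of TOSPDC in thin fibers and predicted $3.8$ triplets per second for a $10$~cm frequency-degenerate source. They found a closed expression for filtered non-degenerate emission, and treated the brighter degenerate case numerically. In both cases the flux grew linearly with the length $L$. Later work examined other fibers and waveguides~\cite{richard,moebius,cavanna} and the modal structure of the triplets~\cite{osorio}. For degenerate emission, the closed expression now available is proportional to $L/|\beta_2|$, where $\beta_2$ is the group-velocity dispersion (GVD)~\cite{banic,schneeloch}. It diverges as $\beta_2\to0$, which is where the best source should be sought, and Banic, Liscidini and Sipe~\cite{banic} leave higher-order dispersion to numerical integration. For photon pairs, the benefits of working at zero GVD~\cite{garay} and of periodic dispersion compensation~\cite{marhic,uren} are well known. For triplets we know of no law that replaces $L/|\beta_2|$, and of no bound on what such methods can achieve.

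This paper supplies both. We derive the exact flux for cubic dispersion [Eqs.~(\ref{exact}) and (\ref{kernel})], the $L^{4/3}$ law [Eq.~(\ref{star})], and a bound showing that this law is within $18\%$ of the optimum over all pumps and longitudinal designs [Eq.~(\ref{ceiling})]. We then drop the cubic approximation and find the largest possible exponents [Eqs.~(\ref{b32}) and (\ref{b43})], together with fibers that attain them [Eqs.~(\ref{example}) and (\ref{general})]. All results are analytic.

\section{Photon-triplet state in a longitudinally varying fiber}

We use the model of Ref.~\cite{corona}: first-order perturbation theory, an undepleted classical pump with normalized spectral amplitude $\alpha(\omega_p)$, and three co-propagating photons in one transverse mode. We extend it by letting the fiber change adiabatically with $z$. The local phasemismatch is
\begin{equation}
\Delta k=k_p(z,\omega_p)-\sum_{j=1}^3k(z,\omega_j)+\Phi_{NL}(z),
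\end{equation}
with $\omega_p=\omega_1+\omega_2+\omega_3$. The nonlinear term $\Phi_{NL}$ is taken to be independent of time, as is appropriate for a continuous pump or for low peak power.

Each slice of fiber contributes an amplitude proportional to its nonlinear coefficient, which we write as $\gamma g(z)$ with $|g|\le1$. The function $g$ may be complex and may include attenuation. Adding the slices with their propagation phases gives the joint spectral amplitude $\alpha(\omega_p)\A$, where
\begin{equation}\label{amp}
\A=\int_0^Lg(z)e^{i\Theta(z)}dz,\qquad \Theta(z)=\int_0^z\Delta k\,dz'.
\end{equation}
A uniform fiber has $|\A|^2=L^2\sinc^2(L\Delta k/2)$, with $\sinc x=\sin x/x$.

For each pump frequency, let $\omega_0=\omega_p/3$ and $\nu_j=\omega_j-\omega_0$. The detunings sum to zero, so we can write
\begin{equation}
\nu_j=\sqrt{2/3}\,\rho\cos(\vartheta+2\pi j/3).
\end{equation}
In these coordinates
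\begin{gather}
\sum_j\nu_j^2=\rho^2,\qquad
\sum_j\nu_j^3=3\nu_1\nu_2\nu_3=\frac{\rho^3\cos3\vartheta}{\sqrt6},\nonumber\\
d^2\nu\equiv d\nu_1d\nu_2=\rho\,d\rho\,d\vartheta/\sqrt3.\label{polar}
\end{gather}
We write $\beta_n(z)=\partial_\omega^nk(z,\omega_0)$. We denote by $\delta(z)$ and $\varphi(z)$ the values of $\Delta k$ and $\Theta$ at $\nu=0$.

\section{Emitted flux}

\subsection{Integral form and origin of the linear law}

With the amplitude (\ref{amp}), the flux formula of Ref.~\cite{corona} becomes
\begin{align}
N&=\mathcal C\int d\omega_p\,|\alpha(\omega_p)|^2\,I(\omega_p),\label{flux}\\
I&=\int d^2\nu\;w(\nu)\,|\A|^2,\qquad
\mathcal C=\frac{36\hbar c^3n_p^3h_0\gamma^2p}{\pi^2\omega_{p0}^2}.\nonumber
\end{align}
Here $p$, $\omega_{p0}$ and $n_p$ are the average power, carrier frequency and refractive index of the pump. The constant $h_0$ is the maximum over the collected band of the slowly varying function $h=\prod_jk_j'\omega_j/n_j^2$. The weight $w$ is $h/h_0$ times the filter transmission, so $0\le w\le1$. In closed expressions we follow the usual practice and take $h$ to be constant.

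All our results concern $I$, so they do not depend on conventions for $\mathcal C$. Since $N/\mathcal C$ is an average of $I$, a bound on $I$ that holds at every $\omega_p$ also holds for every pump spectrum.

Suppose first that the frequency dependence of $k$ is the same at all $z$, while $g(z)$ and $\varphi(z)$ are arbitrary. Then $\A=G(F(\nu))$, where
\begin{align}
F(\nu)&=\sum_j[k(\omega_0+\nu_j)-k(\omega_0)],\nonumber\\
G(y)&=\int_0^Lg(z)e^{i\varphi(z)-iyz}dz.\label{FG}
\end{align}
Parseval's theorem gives $\int|G|^2dy\le2\pi L$.

If $|k''|\ge\beta_{2,\min}>0$ on the collected frequency interval, then $F$ is monotonic on each ray and $|\partial_\rho F|\ge\beta_{2,\min}\rho$. Using $F$ as the radial variable, we obtain
\begin{equation}\label{linear}
I\le\frac{4\pi^2L}{\sqrt3\,\beta_{2,\min}}.
\end{equation}
This step is a special case of a comparison principle from Fourier restriction theory~\cite{oliveira}. For a uniform fiber with purely quadratic dispersion, $\delta=0$ and $w=1$, the same substitution covers half of the sinc function and gives
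\begin{equation}\label{I2}
I_2=\frac{2\pi^2L}{\sqrt3\,|\beta_2|},
\end{equation}
which is the result of Ref.~\cite{banic}. Within the class (\ref{FG}), therefore, no pump and no grating can overcome the linear law unless the GVD vanishes somewhere in the band.

\subsection{Cubic dispersion: Closed analytic expression}

Now let $k(z,\omega)$ be a cubic polynomial in $\omega$ whose coefficients depend on $z$. We assume only that $\beta_3(z)$ keeps one sign, with $|\beta_3(z)|\ge\beta>0$. The functions $\beta_2(z)$, $\varphi(z)$ and $g(z)$ are arbitrary. With $B_n(z)=\int_0^z\beta_n\,dz'$ and $x=\rho^2/2$,
\begin{equation}
\Theta=\varphi(z)-B_2(z)x-B_3(z)x^{3/2}\cos(3\vartheta)/\sqrt{27}.
\end{equation}
Gaussian filters of amplitude width $\sigma_f$, centered on $\omega_0$, correspond to $w=e^{-\epsilon x}$ with $\epsilon=4/\sigma_f^2$. We expand $|\A|^2$ and integrate over $\vartheta$, which gives
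\begin{equation}\label{exact}
I=\iint_0^L\!dz\,dz'\,g(z)g^*(z')e^{i\varphi(z)-i\varphi(z')}K(b+i\epsilon,d).
\end{equation}
Here $b=B_2(z')-B_2(z)$, $d=|B_3(z')-B_3(z)|$, and
\begin{align}
K(b,d)&=\frac{2\pi}{\sqrt3}\,d^{-2/3}Q\big(b\,d^{-2/3}\big),\\
Q(s)&=\int_0^\infty e^{is\xi}u(\xi)\,d\xi,\quad u=J_0\big(\xi^{3/2}/\sqrt{27}\big).\nonumber
\end{align}

The function $Q$ is the elliptic umbilic diffraction integral on its symmetry axis, whose reduction to Bessel functions is known in catastrophe optics~\cite{berry,dlmf}. We include a short derivation, since we need its differential equation.

Bessel's equation reads $(\xi u')'+\xi^2u/12=0$. For $\mathrm{Im}\,s>0$, integration by parts turns it into
\begin{equation}\label{ode}
Q''=12is\,(sQ)'.
\end{equation}
It follows that $Q$ extends to an entire function. To find its initial values we substitute $\xi=3t^{2/3}$ and use Weber's integral~\cite{watson},
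\begin{equation*}
\int_0^\infty t^{\mu}J_0(t)\,dt=2^\mu\frac{\Gamma(\frac{1+\mu}2)}{\Gamma(\frac{1-\mu}2)},\qquad -1<\mu<\tfrac12,
\end{equation*}
with $\mu=\mp1/3$. By Abel's theorem, $Q(0)=2^{2/3}\Gamma(\frac13)/\Gamma(\frac23)$ and $Q'(0)=i\kappa Q(0)$, where
\begin{equation}
\kappa=3\cdot2^{2/3}\,\Gamma(\tfrac23)^2/\Gamma(\tfrac13)^2=1.21673\ldots
\end{equation}
The substitution $Q=Q(0)e^{2is^3}Y$ reduces Eq.~(\ref{ode}) to $Y''+36s^4Y=0$. Solving in series and using $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$, we find
\begin{gather}
K(b,d)=\frac{K_0}{d^{2/3}}\,e^{2is^3}Y(s),\qquad s=\frac b{d^{2/3}},\label{kernel}\\
K_0=2^{2/3}\Gamma(\tfrac13)^2,\qquad Y=Y_e+i\kappa sY_o,\nonumber\\
Y_e={}_0F_1(;\tfrac56;-s^6),\qquad Y_o={}_0F_1(;\tfrac76;-s^6).\nonumber
\end{gather}

Equations (\ref{exact}) and (\ref{kernel}) hold at any length and any detuning. We show in the next subsection that they remain valid without filters, that is, at $\epsilon=0$. If instead we let $\beta_3\to0$ first and then $\epsilon\to0$, we recover Eq.~(\ref{I2}). The order of these limits matters, because a cubic $k$ has further phasematched branches at detunings of order $\beta_2/\beta_3$.

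For a uniform, unfiltered fiber with $\beta_2=\delta=0$ we have $s=0$ throughout. Since $\iint_0^L|z-z'|^{-2/3}dz\,dz'=\frac92L^{4/3}$, the flux is $\mathcal CI_*$ with
\begin{equation}\label{star}
I_*=\frac{9\,\Gamma(\frac13)^2}{2^{1/3}}\,\frac{L^{4/3}}{|\beta_3|^{2/3}}
\approx51.27\,\frac{L^{4/3}}{|\beta_3|^{2/3}}.
\end{equation}
The exponent has a simple origin. The peak of $|\A|^2$ is $L^2$, and each of the two independent detunings now spans a range proportional to $L^{-1/3}$ instead of $L^{-1/2}$.

\subsection{Cubic dispersion: Maximum flux}

To bound Eq.~(\ref{exact}) over all designs, we first prove that
\begin{equation}\label{Ybound}
|Y(s)|\le1.18\quad\text{for all real }s.
\end{equation}
Because $|Y|$ is even, it is enough to consider $s\ge0$.

For $s\ge1$ we use Sonine's function $E=|Y|^2+|Y'|^2/(36s^4)$. It does not increase, since $E'=-|Y'|^2/(9s^5)$. At $s=1$ the alternating series give, to two decimals, $Y_e=0.09$, $Y_o=0.32$, $Y_e'=-3.91$ and $(sY_o)'=-2.79$. Hence $E(1)<0.93$, and $|Y|<1$ for $s\ge1$.

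For $s\le1$, put $t=s^6$. The same series give
\begin{equation*}
Y_e\ge1-\tfrac65t+\tfrac{18}{55}t^2-\tfrac{36}{935}t^3>0,\qquad Y_o\ge1-\tfrac67t>0.
\end{equation*}
Each of $Y_e$ and $Y_o$ is a product $\prod_m(1-t/t_m)$ over positive zeros~\cite{watson}, and we have just seen that all $t_m$ exceed $1$. The linear coefficients show that $\sum_m1/t_m$ equals $6/5$ and $6/7$, respectively. Therefore $Y_e\le e^{-6t/5}$ and $Y_o\le e^{-6t/7}$.

We also have $\kappa^2<1.4805$, and the tangent at $t=0.39^3$ gives $t^{1/3}\le0.26+2.192t$. With $e^{-y}\le1-y+y^2/2$ it follows that
\begin{align*}
e^{12t/7}|Y|^2&\le e^{-24t/35}+\kappa^2t^{1/3}\\
&\le1.385+2.56t+0.236t^2.
\end{align*}
On the other hand, $1.18^2e^{12t/7}\ge1.392+2.386t+2.045t^2$. The difference between the two polynomials is $0.007-0.174t+1.809t^2$, which is positive because its discriminant is negative. This proves Eq.~(\ref{Ybound}).

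We can now remove the filters. As $\epsilon\to0$, $Q(s+i\epsilon)$ converges to $Q(s)$ locally uniformly. It also converges, as a distribution, to the Fourier transform of $u$ restricted to $\xi>0$. That transform is thus the bounded continuous function $Q$.

Take $w=e^{-\epsilon'x^2}$. In Eq.~(\ref{exact}), $K$ is then replaced by its convolution in $b$ with a normalized Gaussian. This is bounded by $1.18K_0(\beta|z-z'|)^{-2/3}$, which is integrable. As $\epsilon'\to0$, monotone convergence on the left and dominated convergence on the right give Eq.~(\ref{exact}) with $\epsilon=0$.

Taking absolute values in that equation, and noting that filters can only lower the flux, we arrive at
\begin{equation}\label{ceiling}
N\le1.18\,\mathcal C\,\frac{9\,\Gamma(\frac13)^2}{2^{1/3}}\,\frac{L^{4/3}}{\beta^{2/3}}.
\end{equation}
The bound holds for every pump spectrum, every pump-mode dispersion, and every choice of $g(z)$, $\varphi(z)$ and $\beta_2(z)$. Comparison with Eq.~(\ref{star}) shows that a uniform zero-GVD fiber with $|\beta_3|=\beta$ and a monochromatic pump is optimal to within a factor of $1.18$.

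\subsection{Untruncated dispersion: Maximum growth with length}\label{untrunc}

Real dispersion relations are not cubic, and it is not obvious that the exponent $4/3$ survives. We return to the setting of Eq.~(\ref{FG}), with arbitrary $g$ and $\varphi$. Let the photons be collected in a frequency interval of width $W$, on which $k''$ is Lipschitz and
\begin{equation}\label{hyp}
\beta\le k'''\le R\beta
\end{equation}
almost everywhere. The case of negative $k'''$ follows by changing the signs of $F$ and of the argument of $G$. We continue $k$ outside the interval with $k'''=\beta$.

\emph{Reduction to an area.} Let $S$ be the supremum, over intervals $J$ of length $\eta=1/L$, of the area of the collected frequencies with $F(\nu)\in J$. On each such interval we use Gallagher's inequality~\cite{gallagher},
\begin{equation*}
\max_J|G|^2\le L\int_J|G|^2dy+\int_J\big|(|G|^2)'\big|\,dy.
\end{equation*}
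Moving the origin of $z$ to the middle of the fiber leaves $|G|$ unchanged and makes $\|G'\|_2\le(L/2)\|G\|_2$. Summing over intervals that tile the line, and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{sieve}
I\le2L\|G\|_2^2\,S\le4\pi L^2S.
\end{equation}

\emph{Angular dependence.} Being symmetric, $F$ depends only on $\rho$ and $q=\cos3\vartheta$. The $\nu_j$ are the roots of $X^3-\rho^2X/2-e$, where $e=\rho^3q/(3\sqrt6)$. At fixed $\rho$ we have $d\nu_j/de=1/\prod_{l\ne j}(\nu_j-\nu_l)$. Thus $dF/de$ is the second divided difference of $k'$, which is an average of $k'''/2$. (This monotonicity also underlies the equal-variable method for inequalities~\cite{cirtoaje}.) Hence
\begin{equation}
\lambda\le\partial_qF\le R\lambda,\qquad\lambda=\beta\rho^3/(6\sqrt6).
\end{equation}

On a circle of radius $\rho$, the condition $F\in J$ therefore selects an interval of $q$ of length at most $\eta/\lambda$. Its distance from $q=\pm1$ is at least $D_\pm/(R\lambda)$, where $D_\pm$ is the distance from $F|_{q=\pm1}$ to $J$. The corresponding measure of $\vartheta$ is $2\int dq/\sqrt{1-q^2}$. We estimate it with
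\begin{equation*}
\frac1{\sqrt{1-q^2}}\le\frac1{\sqrt2}\sum_\pm\frac1{\sqrt{1\pm q}},\quad
\int_a^{a+l}\!\frac{dy}{\sqrt y}\le\frac{2l}{\sqrt{a+l}},
\end{equation*}
and find that it is at most
\begin{equation*}
2\sqrt2\,\eta\,\lambda^{-1/2}\sum_\pm(\eta+D_\pm/R)^{-1/2}.
\end{equation*}

Up to permutations, the points with $q=\pm1$ are $\nu=(m,m,-2m)$, with $\rho=\sqrt6|m|$. Collected triplets have $\rho^2\le2W^2/3$, so $|m|\le W/3$. Let $f(m)=F(m,m,-2m)$, and let $D(m)$ be the distance from $f(m)$ to $J$. Integration over $\rho$ with Eq.~(\ref{polar}) gives
\begin{equation}\label{area}
S\le\frac{4\sqrt6\,\eta}{\sqrt\beta}\,\sup_J\int_{-W/3}^{W/3}\frac{dm}{\sqrt{|m|\,[\eta+D(m)/R]}}.
\end{equation}
Dropping $D$ yields $S\le16\sqrt{2W\eta/\beta}$. By Eq.~(\ref{sieve}), for every $R$,
\begin{equation}\label{b32}
I\le285\,(W/\beta)^{1/2}L^{3/2}.
\end{equation}

\emph{Radial dependence.} If $R<4$, we can do better, because
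\begin{equation}\label{fthird}
f'''=2k'''(\omega_0+m)-8k'''(\omega_0-2m)\le-\beta_f,
\end{equation}
with $\beta_f=(8-2R)\beta>0$.

We apply the standard sublevel-set argument~\cite{ccw}. Suppose that $f$ stays within an interval of length $H$ on a closed set of measure $\mu$. This set contains points $m_0<\dots<m_3$ with $m_j-m_l\ge(j-l)\mu/3$ for $j>l$. The third divided difference of $f$ at these points obeys
\begin{equation*}
\frac{\beta_f}6\le\frac H2\Big(\frac3\mu\Big)^3\sum_{j=0}^3\frac1{j!\,(3-j)!}=\frac{18H}{\mu^3}.
\end{equation*}
On the set where $\eta+D/R\le T$ we may take $H=2RT$, so this set has measure at most $6(RT/\beta_f)^{1/3}$.

The symmetric decreasing rearrangement of $(\eta+D/R)^{-1/2}$ is consequently at most
\begin{equation*}
\eta^{-1/2}\min\{1,(m_*/|m|)^{3/2}\},\qquad m_*=3(R\eta/\beta_f)^{1/3}.
\end{equation*}
The Hardy--Littlewood inequality~\cite{lieb} states that the integral of a product of two non-negative functions does not decrease when both are rearranged. It bounds the integral in Eq.~(\ref{area}) by $6(m_*/\eta)^{1/2}$. Equation (\ref{sieve}) then gives, for $R<4$ and any $W$,
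\begin{equation}\label{b43}
I\le1280\left(\frac R{8-2R}\right)^{1/6}\frac{L^{4/3}}{\beta^{2/3}}.
\end{equation}

\emph{The threshold $R=4$ is sharp.} Consider a uniform fiber with $\delta=0$ and $w=1$ on $|\nu_j|\le W/2$. Apart from linear terms, let
\begin{equation}\label{ridge}
k(\omega_0+\nu)=\begin{cases}2\beta\nu^3/3,&\nu\ge0,\\ \beta\nu^3/6,&\nu\le0.\end{cases}
\end{equation}
This satisfies Eq.~(\ref{hyp}) with $R=4$. For $\nu=(m+v,m-v,-2m)$ with $|v|\le m$, we find $F=4\beta mv^2$ and $d^2\nu=2\,dm\,dv$.

Take $W/8\le m\le W/4$ and $v^2\le2/(\beta LW)$. These points lie in the band and obey $|v|\le m$ once $\beta LW^3\ge128$. They have $LF/2\le1$, so $|\A|^2\ge L^2\sin^21$. Together with their images under permutation of the photons, they fill an area $3\sqrt{W/(2\beta L)}$. Therefore
\begin{equation}\label{example}
I\ge\tfrac32\,(W/\beta)^{1/2}L^{3/2},
\end{equation}
which matches Eq.~(\ref{b32}) in all three parameters. The jump in $k'''$ is not responsible. Smoothing $k$ by a narrow convolution preserves Eq.~(\ref{hyp}) and changes $I$, at any given $L$, by as little as we wish.

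The largest exponent in the class (\ref{hyp}) is thus $4/3$ for $R<4$ and $3/2$ for $R\ge4$. Physically, Eq.~(\ref{ridge}) gives photons at detunings $m$ and $-2m$ the same group velocity for every $m>0$. The phasemismatch is then stationary along whole lines instead of at one point.

\section{Phasematching proposal for superlinear emission}\label{proposal}

Equation (\ref{star}) requires phasematching and zero GVD at the same frequency. A given cross section, such as that of Ref.~\cite{corona}, need not provide both. We now show that it is enough for the GVD to vanish on average. The argument uses the full dispersion relation.

Let the fiber consist of $M$ identical periods of length $\Lambda$, with $L=M\Lambda$. We take $k$ to be smooth in $\omega$, uniformly in $z$, and $w$ to be continuous with compact support. Define
\begin{equation*}
\psi(\nu)=\Theta(\Lambda),\qquad a(\nu)=\frac1\Lambda\int_0^\Lambda ge^{i\Theta}dz.
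\end{equation*}
Summing over periods gives
\begin{equation}\label{fejer}
I=L^2\int d^2\nu\;w\,|a|^2\,\frac{\sin^2(M\psi/2)}{M^2\sin^2(\psi/2)}.
\end{equation}

Suppose that $\psi(0)$ is a multiple of $2\pi$. Suppose also that the period averages $\bar\beta_j$ vanish for $2\le j<n$, while $\bar\beta_n\ne0$, for some $n\ge3$. Put $P_n(u)=\sum_ju_j^n/n!$ and rescale $\nu=L^{-1/n}u$. The last factor in Eq.~(\ref{fejer}) then tends pointwise to $\sinc^2[\bar\beta_nP_n(u)/2]$, and Fatou's lemma gives
\begin{equation}\label{general}
\liminf_{M\to\infty}\frac I{L^{2-2/n}}\ge\frac{c_n\,w(0)|a(0)|^2}{|\bar\beta_n|^{2/n}},
\end{equation}
where $c_n=\int d^2u\,\sinc^2[P_n(u)/2]$.

Equation (\ref{star}) gives $c_3=9K_0/2$. For $n=4$ we use $P_4=\rho^4/48$ and $\int_0^\infty\sinc^2(y^2)\,dy=2\sqrt\pi/3$. Thus
\begin{equation}
c_3\approx51.27,\qquad c_4=\frac{8\sqrt2}3\,\pi^{3/2}\approx21.0.
\end{equation}

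The limit in Eq.~(\ref{general}) exists, and equality holds, if $\nu=0$ is the only point in the support of $w$ at which both $\nabla\psi=0$ and $\psi\in2\pi\mathbb Z$. To see this, we treat a small disk around the origin and its exterior separately.

On the unit circle, $P_n$ is positive for even $n$. For odd $n$ it vanishes only where one of the $u_j$ does, because $x^n+y^n<(x+y)^n$ for $x,y>0$. These zeros are simple: the gradient there is proportional to a permutation of $(1,1,0)$, which is not normal to the plane, and the radial derivative vanishes by homogeneity.

In the disk,
\begin{equation*}
\psi(0)-\psi=\Lambda\bar\beta_n\rho^n[P_n(\vartheta)+r],
\end{equation*}
where $r$ and $\partial_\vartheta r$ are $O(\rho)$. If the disk is small enough, the angles with $|P_n+r|\le t$ therefore have measure $O(t)$, uniformly in $\rho$. The last factor in Eq.~(\ref{fejer}) is at most $\min\{1,\pi^2/(M[\psi-\psi(0)])^2\}$ there, so its angular integral is $O(\min\{1,|u|^{-n}\})$. This is integrable in the plane, and dominated convergence applies.

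Outside the disk, $\psi$ can be used as a coordinate near every point where it is a multiple of $2\pi$. The last factor in Eq.~(\ref{fejer}) integrates to $2\pi/M$ over a period of $\psi$, and it is $O(M^{-2})$ away from such points. The exterior thus contributes only $O(L)$, which completes the proof.

A uniform fiber is a special case, so the $L^{4/3}$ law holds asymptotically for real dispersion relations. A second case consists of phasematched sections of length $\ell$, with arbitrary GVD, separated by passive sections that cancel it and are trimmed so that $\psi(0)\in2\pi\mathbb Z$. Here $|a(0)|=\ell/\Lambda$. For $w(0)=1$, the emission near degeneracy is asymptotically
\begin{equation}\label{managed}
I\simeq c_3\,(M\ell)^2/|B_3(L)|^{2/3}.
\end{equation}
The active sections may have the geometry of Ref.~\cite{corona} without change. Canceling $\bar\beta_3$ as well raises the exponent to $3/2$. Further cancellations bring it as close as desired to $2$, which cannot be exceeded because $|\A|\le L$.

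\section{Design considerations}

We now examine how accurately the conditions leading to Eq.~(\ref{star}) must be met. For a uniform fiber, define $s_L=\beta_2L^{1/3}/|\beta_3|^{2/3}$. Equation (\ref{exact}) with $\epsilon=0$ reduces to
\begin{equation}\label{uniform}
\frac I{I_*}=\frac49\,\mathrm{Re}\!\int_0^1\!\frac{1-t}{t^{2/3}}\,e^{i(2s_L^3-\delta L)t}\,Y(s_Lt^{1/3})\,dt.
\end{equation}

For $s_L=0$, the inequality $\cos y\ge1-y^2/2$ gives $I/I_*\ge1-(\delta L)^2/35$. For $\delta=0$ and $|s_L|\le1$, the earlier bounds on $Y_e$ and $Y_o$ give $\mathrm{Re}(e^{2is^3}Y)\ge1-2\kappa s^4-\frac{16}5s^6$, and hence
\begin{equation}
I/I_*\ge1-0.25s_L^4-0.19s_L^6.
\end{equation}
More than $90\%$ of the flux is therefore retained under either of the errors $|\delta|L\le1.8$ or $|s_L|\le0.7$.

When both errors are present, the expansion to second order is $I/I_*=1+\kappa s_L\delta L/10-(\delta L)^2/35$. A small GVD with a matching detuning thus does slightly better than $I_*$. The factor $1.18$ in Eq.~(\ref{ceiling}) cannot be replaced by $1$, and we have not determined its best value.

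Phasematching in thin fibers is very sensitive to the radius~\cite{cavanna}. We model radius fluctuations as a random walk of the phase, with $\langle e^{i\varphi(z)-i\varphi(z')}\rangle=e^{-|z-z'|/L_c}$, keeping $\beta_2=0$. For $L\gg L_c$, Eq.~(\ref{exact}) gives
\begin{equation}
\langle I\rangle\simeq\frac{2K_0\Gamma(\frac13)\,L\,L_c^{1/3}}{|\beta_3|^{2/3}}\approx1.19\Big(\frac{L_c}L\Big)^{1/3}I_*.
\end{equation}
Even a coherence length of $L/100$ costs only a factor of about four, provided that the broadened spectrum is collected.

Finally, the additional flux comes from additional bandwidth, since $|\A|^2$ never exceeds $L^2$. At large $\rho$ the emission is confined to the three lines $\nu_j=0$. Integrating across them gives, to leading order for large $\rho_c$, a contribution $24\sqrt2\,\pi L/(|\beta_3|\rho_c)$ from $\rho>\rho_c$. About $80\%$ of $I_*$ is thus emitted within $\rho_c\approx10\,(|\beta_3|L)^{-1/3}$. Applications that need narrowband triplets will not benefit.

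\section{Specific source examples}

Let us compare a zero-GVD fiber with a conventional phasematched fiber of GVD $\beta_2$, at equal length, nonlinearity and pump power. Equations (\ref{I2}) and (\ref{star}) give
\begin{equation}\label{gain}
I_*/I_2\approx4.50\,|\beta_2|\,L^{1/3}/|\beta_3|^{2/3}.
\end{equation}
The gain over the most that any design can reach with that GVD, Eq.~(\ref{linear}), is half as large.

As an illustration, we assume $|\beta_2|=2$~ps$^2$/m for the conventional fiber and $|\beta_3|=2\times10^{-3}$~ps$^3$/m for the zero-GVD fiber. These are orders of magnitude typical of submicron silica wires~\cite{tong}, and are not computed for a particular cross section. The gain is then about $120$ at $1$~cm, $260$ at $10$~cm and $570$ at $1$~m.

At $10$~cm, the residual GVD may be as large as $0.02$~ps$^2$/m, and about $80\%$ of the triplets have all three photons within $12\%$ of a central frequency corresponding to $1.596~\mu$m. If $\gamma$ can be preserved, a source emitting a few triplets per second would be raised to the order of $10^3$ per second.

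For the compensated fiber of Sec.~\ref{proposal}, the same comparison at equal active length gives the asymptotic gain $4.50\,|\beta_2|M\ell/|B_3(L)|^{2/3}$. Equation (\ref{fejer}) also shows that $I$ is at most $M^2$ times its value for one period. The gain therefore cannot exceed $M$, and a large gain requires many sections with controlled phases.

\section{Conclusions}

The linear growth of the TOSPDC flux with length is a consequence of nonzero GVD. For cubic dispersion we have obtained the flux exactly, and shown that a uniform zero-GVD fiber emits in proportion to $L^{4/3}$, within $18\%$ of the optimum over all pumps and longitudinal designs. For general dispersion, the optimal exponent is $4/3$ while $k'''$ varies by less than a factor of four, and $3/2$ from that ratio onward. Periodic compensation yields the exponents $2-2/n$ with active sections of arbitrary GVD.

These statements concern single-pass sources in first-order perturbation theory. The bounds of Sec.~\ref{untrunc} assume a dispersion that does not vary along the fiber, and their constants are not optimized. Finding a cross section that combines the required dispersion with a large mode overlap remains a task for mode calculations.

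\end{document}
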